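\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

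\title[Cubic NLS with homogeneous Gaussian data]{Infinite-volume dynamics for the cubic Schr\"odinger equation with homogeneous Gaussian data in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing cubic Schr\"odinger equation on $\R^d$, $d=2,3$, started from a translation-invariant Gaussian field whose spectrum has stretched exponential decay. Such data are unbounded and have infinite energy. For fields of any size, we prove that almost surely there is a unique smooth solution on a deterministic time interval. It is the only homogeneous solution of locally finite energy that obeys the mean energy inequality, and it is the limit of the periodic solutions as the period tends to infinity. The proof is an induction on scales, in which two solutions are synchronized by a large but saturated artificial damping.
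\end{abstract}

\maketitle

\section{Introduction}

We consider the defocusing cubic Schr\"odinger equation
\begin{equation}\label{nls}
 i\partial_tu+\Delta u=|u|^2u,\qquad u(0)=\phi,
\end{equation}
on $\R^d$, $d\in\{2,3\}$. The datum $\phi$ is a centered complex Gaussian field with
\begin{equation}\label{gauss}
 \E\,\phi(x)\overline{\phi(y)}=\int e^{i\xi\cdot(x-y)}n(\xi)\,d\xi,\qquad \E\,\phi(x)\phi(y)=0,\qquad 0\le n(\xi)\le Ce^{-|\xi|^\alpha},
\end{equation}
for some $C,\alpha>0$. Its law is translation invariant, or \emph{homogeneous}, and $n$ is its spectrum.

This Cauchy problem is the starting point of the theory of wave turbulence. To our knowledge, it was not known to have a smooth solution on any time interval, however short. The obstacle is that $\phi$ has peaks of height $\sqrt{\log R}$ in a ball of radius $R$, so the lifespan given by a fixed point argument tends to zero with the volume. The conservation laws control only the mean energy density. Since the speed of propagation is unbounded, they do not prevent energy from gathering at one place. We solve the problem locally in time; precise statements are in Theorems \ref{thm:exist} and \ref{thm:limit}.

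\begin{theorem}\label{thm:intro}
Let $d\in\{2,3\}$ and let $\phi$ satisfy \eqref{gauss}. There is a deterministic $T>0$ with the following properties.

1. Almost surely, \eqref{nls} has a smooth solution $u$ on $[-T,T]\times\R^d$ that grows at most like a power of $\log|x|$. It is unique in a Gevrey class with this growth.

2. Every homogeneous solution of locally finite energy whose mean energy does not exceed that of $\phi$ is equal to $u$.

3. If $n$ is continuous, the solutions with spectrum $n$ on the torus of side $L$ converge in law to $u$ as $L\to\infty$.
\end{theorem}

The study of \eqref{nls} with random non-decaying data was proposed by Dodson, Soffer and Spencer \cite{DSS}; see also \cite{Sp}. They obtained global bounds on the lattice and for a regularized nonlinearity, and local solutions on the line for bounded analytic data. Duerinckx \cite{Du} posed the problem for homogeneous ensembles on $\R^d$ and proved global well-posedness after a small dissipation is added to the equation. For \emph{bounded} smooth data, local well-posedness holds in every dimension \cite{BO,Zh}. On the line, complete integrability has recently given global well-posedness for such data \cite{KWXZ,Kl}. Gaussian fields lie outside all of these spaces of bounded functions.

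For unbounded data, Bourgain \cite{B00} and Bringmann and Staffilani \cite{BS} constructed the dynamics on the line for Gibbs measures. Their bounds at positive times come from the invariance of the measure, which is not available for \eqref{gauss}. Bringmann and Staffilani also point out the lack of a deterministic theory for data of logarithmic growth. Rigorous work on wave turbulence avoids the question, by using a lattice \cite{LS} or a torus whose size is tied to the strength of the nonlinearity \cite{DH}.

We turn to the method. We sort the peaks of $\phi$ into increasingly sparse levels, as in multiscale analysis \cite{FS}, and restore them one level at a time. Let $U$ be the solution containing the old levels, with $|U|\lesssim V$, and let $u$ contain in addition new peaks of size $E\gg V$. We measure $w=u-U$ by the relative energy, as in \cite{Ga,KK}. Gronwall's inequality loses a factor $\exp(V^C)$, caused by the highest peaks of $U$. This is too much, since the new peaks are separated only by distances of order $\exp(V^c)$ with $c$ small.

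A damping larger than $\|u\|_{L^\infty}^2$ would remove this instability, and Strichartz estimates bound the time integral of $\|u\|_{L^\infty}^2$ by a power of the energy. These two facts are used by Brze\'zniak, Ferrario and Zanella \cite{BFZ} and by Nguyen and Seong \cite{NS} for the strongly damped stochastic equation. Equation \eqref{nls} has no damping, so we put one into the \emph{comparison} solution:
\[
 i\partial_tU+\Delta U=|U|^2U+i\cD(u-U).
\]
Feedback of this kind is familiar from data assimilation \cite{AOT}. Ours has a very large rate near zero, but saturates at a very small size. By including small forces in the induction hypothesis, we retain the bounds on $U$. The main point, Lemma \ref{lem:trigger}, is that the damping can saturate only where $w$ carries a large time-integrated energy. That energy exceeds whatever $w$ can extract from the nearby peaks of $U$, so the highest peaks drop out of the Gronwall exponent.

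Section \ref{sec:results} contains the assumptions and the main results. Section \ref{sec:reg} gives deterministic regularity estimates that are uniform in the volume. In Section \ref{sec:main} we set up the synchronization and the induction, and prove the theorems. Appendix \ref{app:mor} contains a localized interaction Morawetz inequality, and Appendix \ref{app:gauss} verifies our assumption for Gaussian fields.

\section{Assumptions and main results}\label{sec:results}

\subsection{The functional setting}

We write $B_r=B(0,r)$, $Q=[-\frac12,\frac12)^d$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^d)}$. For complex numbers or vectors, $a\cdot b=\Re(\bar ab)$. Let $F(u)=|u|^2u$. Its derivative $F'(u)v=2|u|^2v+u^2\bar v$ is symmetric and nonnegative for this product.

Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$. Fix an even $\vartheta\ge0$, supported in $B_1$, with $\int\vartheta=1$ and $|\partial^\beta\vartheta|\le C^{1+|\beta|}|\beta|!^2$. The functions $\psi_p=\vartheta*\mathbf 1_{p+Q}$, $p\in\Z^d$, form a partition of unity, and $\psi_p$ is supported in $B(p,2)$. For $S\subset\Z^d$ we put
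\[
 \phi_S=\sum_{p\in S}\psi_p\phi .
\]

Let $P_{\le\lambda}$ be a smooth radial Fourier cutoff, with symbol equal to $1$ on $|\xi|\le\lambda$ and supported in $|\xi|\le2\lambda$. Put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for dyadic $N\ge2$, and $v_N=P_Nv$. A wave of frequency $N$ travels a distance of order $N$ in unit time. Accordingly (compare \cite{Zh}) we set
\[
 \|v\|_{[r]}=\sup_y\|v\|_{L^2(B(y,r))},\qquad \|v\|_X=\sum_NN^6\|v_N\|_{[N]},\qquad Y=C_b^8(\R^d).
\]
Convolution with an $L^1$ kernel is bounded for every translation-invariant norm; we use this without comment. Bernstein's inequality gives $Y\subset X\subset C_b^4$. The space $X$ is an algebra, because in $P_N(fg)$ one factor has frequency $\gtrsim N$ and $\|\cdot\|_{[r]}$ increases with $r$. The group $e^{it\Delta}$ is strongly continuous on $X$, because for $|t|\le1$ the kernel of $e^{it\Delta}P_N$ decays rapidly outside $B_{CN}$.

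Throughout, $T\le1$. A \emph{force} is a continuous function $f$ on $[0,T]\times\R^d$ with $\|f\|_*=\sup_t\|f(t)\|_Y<\infty$. By Picard iteration, the equation
\begin{equation}\label{forced}
 i\partial_tu+\Delta u=F(u)+f
\end{equation}
is locally well posed in $X$. The solution continues as long as its $X$ norm stays bounded, and higher regularity persists.

For the datum we need only the following.

\begin{assumption}\label{ass}
The random function $\phi$ is smooth, and there are $\kappa>0$, $M\ge1$ and $\gamma\ge2$ such that
\[
 a_p=\|\phi\|_{C^8(B(p,2))},\qquad G_p=\sup_\beta M^{-|\beta|}|\beta|!^{-\gamma}\|\partial^\beta\phi\|_{L^\infty(B(p,2))}
\]
satisfy
\begin{align}
 \E\exp\Big(\kappa\sum_{p\in S}a_p\Big)&\le e^{|S|}&&\text{for all finite }S\subset\Z^d,\label{A1}\\
 \P(G_p>\lambda)&\le Me^{-\lambda/M}&&\text{for all }p\in\Z^d,\ \lambda>0.\label{A2}
\end{align}
\end{assumption}

By Lemma \ref{lem:gauss}, every field \eqref{gauss} satisfies Assumption \ref{ass}.

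\subsection{Existence and pathwise uniqueness}

For $R\in\mathbb N$, let $u^R$ be the solution of \eqref{nls} with datum $\phi^R=\phi_{\Z^d\cap B_{R+2}}$. This datum belongs to $C_c^\infty$ and equals $\phi$ on $B_R$, so $u^R$ is smooth and global \cite{Ca}.

\begin{theorem}\label{thm:exist}
Let $d\in\{2,3\}$ and let Assumption \ref{ass} hold. There is $T=T(\kappa,d)>0$ such that, almost surely, $u^R$ converges locally uniformly with all derivatives to a solution $u$ of \eqref{nls} on $[-T,T]\times\R^d$. It satisfies
\begin{equation}\label{main}
 |\partial_x^\beta u(t,x)|\le\big(Z+\log\la x\ra+|\beta|\big)^{A(1+|\beta|)}\qquad\text{for all }\beta,\ x,\ |t|\le T,
\end{equation}
where $A$ is a constant and $Z\ge2$ is a random variable with $\P(Z>\lambda)\le Ce^{-\lambda}$. Any solution of \eqref{nls} that obeys \eqref{main} with some finite $Z$ and $A$ coincides with $u$.
\end{theorem}

\begin{remark}
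For the datum $\varepsilon\phi$ with $\varepsilon$ small, the solution exists for $|t|\le c\varepsilon^{-1/6}$. Indeed, for $\lambda\ge1$ the local norms of $\varepsilon\lambda\phi(\lambda\,\cdot)$ are at most $\varepsilon\lambda^9\sum_{p'\in B(\lambda p,3\lambda)}a_{p'}$. By Jensen's inequality this field satisfies \eqref{A1} with the same $\kappa$ if $\varepsilon\lambda^{12}$ is small. Undoing the scaling multiplies the lifespan by $\lambda^2$. This is far below the kinetic time $\varepsilon^{-4}$, and we do not prove global existence.
\end{remark}

\subsection{Weak--strong uniqueness and the thermodynamic limit}

Let $h(v)=\frac12|\nabla v|^2+\frac14|v|^4$. A \emph{homogeneous energy solution} is a random distributional solution $v\in L^\infty([0,T];H^1_{\rm loc})$ of \eqref{nls} such that the joint law of $(\phi,v)$ is invariant under spatial translations and
\begin{equation}\label{enineq}
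 \E\int_Qh(v(t))\le\E\int_Qh(\phi),\qquad 0\le t\le T.
\end{equation}
It need not be a function of $\phi$.

For continuous $n$ and independent standard complex Gaussians $g_\xi$, let
\begin{equation}\label{per}
 \phi_L(x)=\Big(\frac{2\pi}L\Big)^{d/2}\sum_{\xi\in\frac{2\pi}L\Z^d}\sqrt{n(\xi)}\,g_\xi e^{i\xi\cdot x},\qquad L\ge10.
\end{equation}
Let $u_L$ be the global smooth periodic solution with this datum \cite{B93}.

\begin{theorem}\label{thm:limit}
Let $T$ and $u$ be as in Theorem \ref{thm:exist}.

1. If $\phi$ is homogeneous, then $u$ is a homogeneous energy solution, with equality in \eqref{enineq}. Every homogeneous energy solution equals $u$ almost surely.

2. Let $\phi$ satisfy \eqref{gauss} with $n$ continuous, and take $\kappa$ from Lemma \ref{lem:gauss}. Then $u_L(t)\to u(t)$ in law in $L^2_{\rm loc}(\R^d)$ as $L\to\infty$, jointly for any finite set of times in $[0,T]$.
\end{theorem}

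Negative times are reached by complex conjugation, so from now on $t\ge0$.

\section{Regularity estimates}\label{sec:reg}

Constants $c,C$, and those implicit in $\lesssim$, may change from line to line. They depend only on $d$, except in Gevrey and probabilistic estimates, where they may also depend on the parameters in the hypotheses.

We begin with the linear equation
\begin{equation}\label{lin}
 i\partial_tz+\Delta z=az+b\bar z+g,\qquad a\text{ real},\qquad |a|+|b|+|\nabla b|+|\Delta b|+|\partial_tb|\le\Lambda .
\end{equation}
The term $b\bar z$ is nonresonant at high frequency. We remove it by modifying the mass, in the spirit of the modified energies of \cite{PTV}.

\begin{lemma}\label{lem:nf}
1. Let $\nu\ge\max(4,\Lambda^2)$ and $\cR=(\nu-\Delta)^{-1}$. Let $z\in L_t^\infty H^1$ solve \eqref{lin} with $g=g'+g''\in L^1_tL^2$. Then $\cM=\|z\|_2^2+\Re\int\bar bz\cR z$ lies between $\frac12\|z\|_2^2$ and $2\|z\|_2^2$, and
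\begin{equation}\label{nf}
 \cM'\le2\Im\int g\bar z+C\|z\|_2^2+C\Lambda\|z\|_2\big(\nu\|\cR z\|_2+\nu^{-1}\|g'\|_2+\|g''\|_1\big).
\end{equation}

2. Let $v\in C([0,T];X)$ and $N\ge\max(4,\Lambda^2)$. If $v_N$ solves \eqref{lin}, then
\[
 \sup_t\|v_N(t)\|_{[N]}\lesssim\|v_N(0)\|_{[N]}+\sup_y\int_0^T\|g\|_{L^2(B(y,N))}\,dt.
\]
\end{lemma}

\begin{proof}
1. We have $(\|z\|_2^2)'=-2\Im\int\bar bz^2+2\Im\int g\bar z$. Put $k=-i(az+b\bar z+g)$. Integrating by parts and using $\Delta\cR=\nu\cR-1$ gives
\begin{align*}
 \frac d{dt}\Re\int\bar bz\cR z={}&2\Im\int\bar bz^2-\Im\int z\Big(2\nu\bar b\,\cR z+2\sum_j\partial_j\bar b\,\partial_j\cR z+\Delta\bar b\,\cR z\Big)\\
 &+\Re\int\big(\partial_t\bar b\,z\cR z+\bar bk\cR z+\bar bz\cR k\big).
\end{align*}
The terms $\Im\int\bar bz^2$ cancel. The claims follow from $\|\cR\|_{2\to2}\le\nu^{-1}$, $\|\nabla\cR\|_{2\to2}\le\nu^{-1/2}$ and $\|\cR\|_{1\to2}=\|\cR\|_{2\to\infty}\lesssim1$.

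2. Let $\chi_y=\chi((\cdot-y)/N)$, and apply part 1 to $z=\chi_yv_N$ with $\nu=N$ and $g''=0$. The additional source $[\Delta,\chi_y]v_N$ has $L^2$ norm $\lesssim\|v_N\|_{[N]}$. Writing $z=\Delta(\chi_y\Delta^{-1}v_N)-[\Delta,\chi_y]\Delta^{-1}v_N$ shows that $\|\cR z\|_2\lesssim N^{-2}\|v_N\|_{[N]}$. Hence $\cM'\lesssim\|v_N\|_{[N]}^2+\|v_N\|_{[N]}\|\chi_yg\|_2$. Integrate, take the supremum over $y$, and use Gronwall's inequality.
\end{proof}

The next lemma turns bounds at the level of the energy into a bound in $X$, with only a polynomial loss.

\begin{lemma}\label{lem:reg}
Let $V\ge2$, and let $u\in C([0,T];X)$ solve \eqref{forced} with $\|f\|_*\le1$ and $\|u(0)\|_Y\le V$. Suppose that for all $y$ and all dyadic $N$,
\[
 \sup_t\|u\|_{H^1(B(y,1))}\le V,\qquad\int_0^T\|u\|_{C^{1/2}(B(y,N))}^2\,dt\le VN^{1/100}.
\]
Then $\sup_t\|u\|_X\le V^C$.
\end{lemma}

\begin{proof}
Let $x_N=\sup_t\|u_N\|_{[N]}$. By Duhamel's formula, $\sum N^6x_N<\infty$. Fix $N\ge CV^{20}$ and put
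\[
 \tilde u=P_{\le N^{1/10}}u,\qquad u^-=P_{\le N/16}u,\qquad u^+=u-u^-.
\]
Then $u_N$ solves \eqref{lin} with $a=2|\tilde u|^2$, $b=\tilde u^2$ and $g=P_NF(u)-F'(\tilde u)u_N+f_N$. By Bernstein's inequality, the local embedding $H^1\subset L^6$ and the equation, we may take $\Lambda=CN^{3/10}V^4\le N^{1/2}$.

Since $P_NF(u^-)=0$ and $P_Nu^+=u_N$,
\[
 g-f_N=P_N\int_0^1\big(F'(u^-+su^+)-F'(\tilde u)\big)u^+\,ds+[P_N,F'(\tilde u)]u^+.
\]
The commutator has $[N]$ norm $\lesssim N^{-1/2}\|u^+\|_{[N]}$. The coefficient in the integral is bounded by
\[
 C\big(|u|+|u^-|+|\tilde u|\big)\big(|u-\tilde u|+|u^--\tilde u|\big).
\]
In the norm $\sup_y\|\cdot\|_{L^2_tL^\infty(B(y,N))}$, the first factor is $\lesssim(VN^{1/100})^{1/2}$. By the H\"older bound, the second is $\lesssim N^{-1/20}(VN^{1/100})^{1/2}$. Lemma \ref{lem:nf} therefore gives
\[
 x_N\lesssim VN^{-13/2}+VN^{-1/25}\sum_{N'\ge N/8}x_{N'}.
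\]
Multiply by $N^6$ and sum over $N\ge N_0=CV^{25}$. The last term contributes at most $\frac12\sum N^6x_N$. For $N<N_0$ use $x_N\lesssim N^{3/2}V$.
\end{proof}

Gevrey regularity also propagates with a polynomial loss.

\begin{lemma}\label{lem:gev}
Let $V\ge2$, and let $u$ solve \eqref{forced} with $\sup_t\|u\|_X\le V$. Suppose that
$\|\partial^\beta u(0)\|_Y+\|\partial^\beta f\|_*\le V^{1+|\beta|}|\beta|!^\gamma$ for all $\beta$. Then $|\partial^\beta u|\le(V+|\beta|)^{C(1+|\beta|)}$ for all $\beta$.
\end{lemma}

\begin{proof}
Let $m_k=\max_{|\beta|=k}\sup_t\|\partial^\beta u\|_X$, which is finite. For $|\beta|=k\ge1$, the function $v=\partial^\beta u$ solves $i\partial_tv+\Delta v=F'(u)v+g_\beta+\partial^\beta f$, where $g_\beta$ collects the remaining Leibniz terms. For $N\ge CV^8$, apply Lemma \ref{lem:nf} to $v_N$ with $a=2|u|^2$ and $b=u^2$. Splitting $v=v^-+v^+$ as above, we get
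\[
 \|[P_N,F'(u)]v\|_{[N]}\lesssim V^2N^{-1}\|v^+\|_{[N]}+\|v\|_\infty\|(1-P_{\le N/8})(a,b)\|_{[N]}.
\]
On summing against $N^6$, the first term is absorbed and the second contributes $CV^2\sup_t\|v\|_\infty$. The frequencies $N<CV^8$ contribute $V^C\sup_t\|v\|_\infty$. Since $\|v\|_\infty\lesssim m_{k-1}$,
\[
 m_k\le CV^{k+1}k!^\gamma+V^Cm_{k-1}+C\sum_{\substack{k_1+k_2+k_3=k\\ k_1,k_2,k_3<k}}\frac{k!}{k_1!k_2!k_3!}\,m_{k_1}m_{k_2}m_{k_3}.
\]
We claim that $m_k\le K^{2k-1}k!^\gamma$ for $k\ge1$, where $K$ is a large fixed power of $V$. In each term of the sum at least two indices are positive. Also $\gamma\ge2$, and the reciprocals of the trinomial coefficients have a bounded sum. By induction the sum is therefore at most $CVK^{2k-2}k!^\gamma$, and the claim follows.
\end{proof}

For Gevrey solutions, the speed of propagation is finite up to a stretched exponential error. Related local mass arguments appear in \cite{B00,BS,DSS}.

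\begin{lemma}\label{lem:speed}
For each $A\ge1$ there is $c>0$ such that the following holds for all large $R$. Let $u_1,u_2$ solve \eqref{forced} on $[0,T]\times B_R$ with the same initial values, and with forces $f$ and $0$. Suppose that on this set $|u_j|\le V$ and $|\partial^\beta u_j|\le(R^c+|\beta|)^{A(1+|\beta|)}$ for all $\beta$. Then
\[
 \sup_t\|u_1-u_2\|_{L^2(B_{R/2})}\lesssim e^{3V^2}\big(e^{-R^c}+\|f\|_{L^1_tL^2(B_R)}\big).
\]
\end{lemma}

\begin{proof}
Let $w=u_1-u_2$. For $0\le j\le R^{1/4}$, let $\chi_j$ be the indicator of $B_{R/2+3(j+1)\sqrt R}$, mollified by $\vartheta$ at scale $\sqrt R$. For some $A'\ge A$ depending only on $A$, we have $\|\chi_jw\|_{H^m}\le R^2(R^c+m)^{A'(1+m)}$. Take $c=1/(16A')$ and $m=\lfloor R^c\rfloor$. Splitting at frequency $R^{1/4}$ gives
\[
 \|\chi_jw\|_{H^1}\le2R^{1/4}\|\chi_jw\|_2+R^{(1-m)/4}\|\chi_jw\|_{H^m}\le2R^{1/4}\|\chi_jw\|_2+e^{-R^c}.
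\]
Put $y_j=\sup_te^{-3V^2t}\|\chi_jw\|_2$. Since $|F(u_1)-F(u_2)|\le3V^2|w|$ and $\|[\Delta,\chi_j]w\|_2\lesssim R^{-1/2}\|\chi_{j+1}w\|_{H^1}$, the $L^2$ estimate yields
\[
 y_j\le\tfrac12y_{j+1}+e^{-R^c}+\|f\|_{L^1_tL^2(B_R)}.
\]
Iterate $\lfloor R^{1/4}\rfloor$ times and use $y_j\le R^3$.
\end{proof}

\section{Well-posedness and the thermodynamic limit}\label{sec:main}

In Section \ref{sec:sync} we define the synchronized solution and state four auxiliary results. We deduce the theorems in Sections \ref{sec:pf1} and \ref{sec:pf2}, and prove the auxiliary results in Section \ref{sec:aux}.

\subsection{Synchronization and the induction on scales}\label{sec:sync}

Let $V$ exceed a large absolute constant, and put
\[
 \mu=V^{10},\qquad\nu=V^{20},\qquad\eta=V^{-12}\nu^{-8},\qquad D=V^{C_0}.
\]
Here $C_0\ge1$ is the absolute constant fixed in Lemma \ref{lem:trigger}. Let $J$ be convolution with $\nu^d\vartheta(\nu\,\cdot)$, and let $\Pi$ be the nearest point projection of $\mathbb C$ onto the disc $\{|\zeta|\le\eta\}$. The saturated damping is
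\[
 \cD(w)=\mu J\,\Pi(Jw).
\]
For every $w$ we have $\|\cD(w)\|_Y\le C\mu\eta\nu^8\le1/V$. More generally, $\|\partial^\beta\cD(w)\|_Y\le(C\nu)^{|\beta|}|\beta|!^2$.

\begin{definition}
Let $1/V\le\tau\le1$, $V_*\ge1$, and let $\cH\subset\R^d$ be measurable. A function $\phi'\in Y$ is a \emph{$(V,\tau,V_*,\cH)$-background} if the following hold.

1. For every force with $\|f\|_*\le\tau$, the solution $U$ of \eqref{forced} with datum $\phi'$ exists on $[0,T]$. It satisfies $\|U(t)\|_X\le V$, and $|U|+|\Delta U|\le V_*$ outside $\cH$.

2. $|\cH\cap B(x,D)|\le V$ for every $x$.
\end{definition}

Let $\phi'$ be such a background. Let $u\in L^\infty([0,t_1];H^1_{\rm loc})$, $t_1\le T$, solve \eqref{forced} with $\|f\|_*\le\tau-1/V$. The \emph{synchronized solution} $U$ is defined by
\begin{equation}\label{sync}
 i\partial_tU+\Delta U=F(U)+f+i\cD(u-U),\qquad U(0)=\phi'.
\end{equation}
The function $Ju$ is continuous, and $U\mapsto\cD(u-U)$ is Lipschitz from $X$ to $Y$. Hence \eqref{sync} is locally well posed in $X$. The total force has norm at most $\tau$, so $U$ exists on $[0,t_1]$ and obeys the bounds of the definition.

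Write $w=u-U$ and $\cD=\cD(w)$, so that
\[
 i\partial_tw+\Delta w=F(u)-F(U)-i\cD .
\]
The relative energy density is $e=\frac12|\nabla w|^2+\frac12|w|^2+e_0$, where
\[
 e_0=\tfrac14|u|^4-\tfrac14|U|^4-F(U)\cdot w=\tfrac14\big(|w|^2+2U\cdot w\big)^2+\tfrac12|U|^2|w|^2\ge\tfrac1{16}|w|^4.
\]
Put
\[
 U^\circ=i(\Delta U-F(U)-f),\quad w^\circ=i(\Delta w-F(u)+F(U)),\quad\cN=F(u)-F(U)-F'(U)w.
\]
Then $\partial_tU=U^\circ+\cD$ and $\partial_tw=w^\circ-\cD$. If $u\in C_tX$, we find
\[
 \partial_te_0=(F(u)-F(U))\cdot w^\circ+\cN\cdot U^\circ-F'(U)w\cdot\cD .
\]
Since $(\Delta w-F(u)+F(U))\cdot w^\circ=0$, it follows that
\begin{equation}\label{local}
 \partial_te=\operatorname{div}\big(w^\circ\cdot\nabla w+w\cdot i\nabla w\big)+\cP,
\end{equation}
with the production term
\begin{equation}\label{P}
 \cP=\cN\cdot U^\circ-w\cdot i(F(u)-F(U))-\nabla w\cdot\nabla\cD-(w+F'(U)w)\cdot\cD .
\end{equation}
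The expression \eqref{P} makes sense for every $u\in L_t^\infty H^1_{\rm loc}$, and the next two lemmas hold in that generality. The first says that saturation requires a large energy.

\begin{lemma}\label{lem:trigger}
If $C_0$ is large enough, the following holds. Suppose that $w(0)=0$ on $B(x_0,D)$ and $\int_0^{t_0}\int_{B(x_0,D)}e\le V^{17}$. Then $|Jw(t,x_0)|\le\eta$ for $0\le t\le t_0$.
\end{lemma}

The second says that the growth rate of the relative energy is governed by $V_*$ rather than $V$.

\begin{lemma}\label{lem:prod}
Let $w(0)$ be supported in $\bigcup_{p\in\Sigma}B(p,2)$, where $\Sigma\subset\Z^d$. Let $\ell\ge D$ and $\omega_y(x)=\exp(-\la(x-y)/\ell\ra)$. Whenever $\int_0^t\int\omega_ye<\infty$,
\begin{equation}\label{prod}
 \int_0^t\!\!\int\omega_y\cP\le CV_*^4\int_0^t\!\!\int\omega_ye+CV^{17}\sum_{p\in\Sigma}\omega_y(p).
\end{equation}
\end{lemma}

This allows us to add one level of peaks.

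\begin{proposition}\label{prop:step}
There are absolute constants $C_1\le C_2$ with the following property. Let $\phi'$ be a $(V,\tau,V_*,\cH)$-background, and let $E$ satisfy
\begin{equation}\label{scales}
 E\ge V^{C_0},\qquad\log E\ge TV_*^4.
\end{equation}
Let $\|\phi'\|_Y+\|\phi''\|_Y\le E^2$. Suppose that $\phi''-\phi'$ is supported in $\bigcup_{p\in\Sigma}B(p,2)$, where $\Sigma\subset\Z^d$ has at most $E$ points in each ball of radius $E^{C_2}$.

Then for every force with $\|f\|_*\le\tau-1/V$, the solution $u$ of \eqref{forced} with datum $\phi''$ exists on $[0,T]$ and $\|u(t)\|_X\le E^{C_1}$. Moreover, $|u|+|\Delta u|\le V^2$ at distance at least $E^{2C_2}$ from $\Sigma$.
\end{proposition}

We now define the levels. Put $C_3=6C_2+2$, $C_4=C_0C_3+1$ and $\theta=1/(4C_0)$. For a large number $E_*$, set
\[
 a_*=E_*^{2\theta},\qquad V_{-1}=V_0=E_*^{3\theta},\qquad T=V_0^{-8}.
\]
Choose any $E_1\in[E_*,\exp(E_*^\theta))$, and for $k\ge1$ let
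\[
 E_{k+1}=\exp(E_k^\theta),\qquad V_k=E_k^{C_3}.
\]
Every $E\ge E_*$ equals $E_k$ for some $k$ and some choice of $E_1$. Define $\cB_0=\{p:a_p>a_*\}$, $\cH_0=\emptyset$, and
\begin{align*}
 \cB_k&=\big\{p\in\cB_{k-1}:\ a_p>E_k\ \text{ or }\ \#\big(\cB_{k-1}\cap B(p,2E_k^{C_4})\big)>E_k\big\},\\
 \cH_k&=\big\{x:\ \operatorname{dist}(x,\cB_{k-1}\setminus\cB_k)<E_k^{2C_2}\big\}.
\end{align*}

\begin{proposition}\label{prop:multi}
If $E_*=E_*(\kappa,d)$ is large enough, then for all $k\ge1$:

1. For every $S\subset\Z^d\setminus\cB_k$, the function $\phi_S$ is a $(V_k,\frac12,V_{k-1}^2,\cH_k)$-background.

2. $\P(p\in\cB_k)\le\exp(-E_k^{1/2})$ for all $p$. This uses \eqref{A1} only for sets of diameter at most $6E_k^{C_4}$.
\end{proposition}

This choice of $E_*$ fixes the time $T$ in the theorems.

\subsection{Proof of Theorem \ref{thm:exist}}\label{sec:pf1}

Let $\lambda\ge E_*$ and $R\in\mathbb N$. Choose the scales so that $E_k=(\lambda+\log R)^4$ for some $k$. By Proposition \ref{prop:multi} and \eqref{A2}, outside an event of probability $CR^d\exp(-(\lambda+\log R)^2)$, every $p\in\Z^d\cap B_{R+2}$ satisfies $p\notin\cB_k$ and $G_p\le E_k$. In that case $\|u^R\|_X\le V_k$, and Lemma \ref{lem:gev} applies with $V=CV_k$.

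The exceptional probabilities sum over $R$ to at most $Ce^{-\lambda}$. Hence there is a random $Z\ge2$ with $\P(Z>\lambda)\le Ce^{-\lambda}$ such that
\begin{equation}\label{uR}
 |\partial^\beta u^R|\le(Z+\log R+|\beta|)^{C(1+|\beta|)}\quad\text{on }[0,T]\times\R^d,\text{ for all }R,\beta.
\end{equation}
For $R\ge CZ^C$, Lemma \ref{lem:speed} now gives $\sup_t\|u^{R+1}-u^R\|_{L^2(B_{R/2})}\lesssim e^{-R^c/2}$. Apply the inequality $\|\partial^\beta v\|_\infty^2\lesssim\|v\|_2\|v\|_{H^{2|\beta|+4}}$ to $v=\psi_p(u^{R+1}-u^R)$. With \eqref{uR}, this gives on $[0,T]\times B_{R/4}$
\[
 |\partial^\beta(u^{R+1}-u^R)|\le e^{-R^c/4}(Z+\log R+|\beta|)^{C(1+|\beta|)}.
\]
These bounds are summable in $R$, so $u^R$ converges to a solution $u$.

Given $x$, write $u=u^{R_0}+\sum_{R\ge R_0}(u^{R+1}-u^R)$ with $R_0=\lceil4|x|+CZ^C\rceil$. Use \eqref{uR} for the first term, and $(1+\log R)^m\le m!\,eR$ in the sum. This proves \eqref{main}.

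Finally, suppose that two solutions obey \eqref{main}. By Lemma \ref{lem:speed}, their difference in $L^2(B_{R/2})$ is at most $\exp((\log R)^C-R^c)$ for all large $R$. Hence they coincide.\qed

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:pf2}

If $\phi$ is homogeneous, then so is $(\phi,u)$, by pathwise uniqueness. By \eqref{main} the energy flux has finite expectation, so the mean energy is conserved.

The remaining assertions follow from one approximation statement. Take $E_1=E_*$ and $R_k=\lceil E_k^{C_5}\rceil$, where $C_5\ge2C_2$ is fixed below. We claim that there is a sequence $\varepsilon_k\to0$, depending only on $d,\kappa,M,\gamma$, such that every homogeneous energy solution $v$ satisfies
\begin{equation}\label{approx}
 \P\big(\|v(t)-u^{R_k}(t)\|_{L^2(B_{R_k/2})}>\varepsilon_k\big)\le\varepsilon_k,\qquad0\le t\le T.
\end{equation}
For a given $k$, we will use \eqref{A1} only for sets of diameter at most $6E_k^{C_4}$.

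\emph{Step 1: the mean relative energy.} Let $S=\{p\notin\cB_k:G_p\le E_k\}$. Let $U$ be synchronized with $v$, from the background $\phi_S$, with $V=V_k$ and $f=0$. Put $w=v-U$. The law of $(\phi,v,U)$ is invariant under $\Z^d$, so we may integrate by parts in $\la a,b\ra=\E\int_Qa\cdot b$.

Let $\Xi=-\Delta U+F(U)$ and $\cL=-\Delta+F'(U)$. The function $\bar e(t)=\E\int_Qe$ is bounded by \eqref{enineq}, and
\[
 \bar e=\E\int_Qh(v)-\Big(\E\int_Qh(U)+\la\Xi,w\ra\Big)+\tfrac12\la w,w\ra .
\]
We have $U^\circ=-i\Xi$, $\partial_t\Xi=\cL\partial_tU$ and $\partial_tv=-i(\Xi+\cL w+\cN)$. Since $U$ is deterministically bounded in $C_b^4$, the weak form of the equation for $v$ gives
\begin{align*}
 \frac d{dt}\Big(\E\int_Qh(U)+\la\Xi,w\ra\Big)&=\la\cL\partial_tU,w\ra+\la\Xi,\partial_tv\ra=\la\cL\cD,w\ra-\la U^\circ,\cN\ra,\\
 \frac d{dt}\tfrac12\la w,w\ra&=-\la w,i(F(v)-F(U))+\cD\ra .
\end{align*}
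With \eqref{enineq}, this shows that $\bar e(t)\le\bar e(0)+\int_0^t\E\int_Q\cP$.

Take expectations in \eqref{prod} with $\Sigma=\Z^d\setminus S$, divide by $\int\omega_0$, and let $\ell\to\infty$. We obtain
\[
 \bar e(t)\le\bar e(0)+CV_{k-1}^8\int_0^t\bar e+CV_k^{17}\,\P(0\notin S).
\]
Here $\P(0\notin S)\lesssim\exp(-E_k^{1/2})$, and $\bar e(0)\lesssim\exp(-E_k^{1/2}/2)$ by the Cauchy--Schwarz inequality. Since $V_{k-1}\le(\log E_k)^C$, Gronwall's inequality gives $\bar e\le\exp(-E_k^{1/2}/3)$ for large $k$.

\emph{Step 2: removing the damping.} Write $R=R_k$ and fix $t$. By Markov's inequality, with probability $1-o(1)$,
\[
 \|w(t)\|_{L^2(B_R)}+\|\cD\|_{L^1_tL^2(B_R)}\le\exp(-E_k^{1/2}/8).
\]
Also $R^d\exp(-E_{k-1}^{1/2})\to0$, because $\theta\le\frac14$. So, with probability $1-o(1)$, every $p\in\Z^d\cap B_{2R}$ satisfies $p\notin\cB_{k-1}$ and $G_p\le E_k$.

On this event, $\phi_S=\phi^R$ on $B_R$ and $\cH_k\cap B_R=\emptyset$. Proposition \ref{prop:multi} gives $|U|,|u^R|\le V_{k-1}^2$ on $B_R$. By Lemma \ref{lem:gev}, the derivatives of $U$ and $u^R$ are bounded by $(E_k+|\beta|)^{A(1+|\beta|)}$, with $A$ independent of $C_5$. Choose $C_5\ge1/c$, where $c=c(A)$ comes from Lemma \ref{lem:speed}. That lemma yields
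\[
 \|U(t)-u^R(t)\|_{L^2(B_{R/2})}\lesssim\exp\big(3V_{k-1}^4-E_k^{1/2}/8\big)\to0 .
\]
This proves \eqref{approx}.

\emph{Step 3: conclusion.} Since $u^{R_k}\to u$ almost surely, \eqref{approx} gives $v(t)=u(t)$ almost surely for each $t$. Both functions are continuous in $L^2_{\rm loc}$, so part 1 follows.

The periodic solution $u_L$ is a homogeneous energy solution with datum $\phi_L$. By Lemma \ref{lem:gauss}, it satisfies \eqref{approx} with the same $\varepsilon_k$ for all $L\ge12E_k^{C_4}$, where $u^{R_k}$ is now built from $\phi_L$. The covariances of $\phi_L$ are Riemann sums for those of $\phi$, and \eqref{A2} gives tightness. Hence $\phi_L\to\phi$ in law in $C^\infty_{\rm loc}$. For fixed $k$, the map $\phi\mapsto u^{R_k}$ is continuous from $C^\infty_{\rm loc}$ to $C([0,T];L^2)$, by the $H^1$ theory \cite{Ca}. Letting first $L\to\infty$ and then $k\to\infty$ proves part 2.\qed

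\subsection{Proofs of the auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:trigger}]
Put $\delta=D^{-1/6}$, $r=\delta^{-2}$ and $\chi_y=\chi((\cdot-y)/r)$. In this proof, norms of $w$ are taken over $B(x_0,D)$, and exponents $C$ do not depend on $C_0$. By hypothesis,
\begin{equation}\label{budget}
 \int_0^{t_0}\big(\|w\|_{H^1}^2+\|w\|_4^4\big)\,dt\lesssim V^{17}.
\end{equation}
We consider only centers $y$ with $B(y,20r)\subset B(x_0,D)$. We shall use the pointwise bound
\begin{equation}\label{Fdiff}
 |F(u)-F(U)-|w|^2w|\lesssim V^2|w|+V|w|^2 .
\end{equation}

\emph{Step 1: continuity in time.} The term $|w|^2w$ does not change the mass. By \eqref{Fdiff} and $|\Pi(\zeta)|\le|\zeta|$,
\[
 \Big|\frac d{dt}\|\chi_yw\|_2\Big|\lesssim\mu\|w\|_{H^1}+V\|w\|_4^2 .
\]
By \eqref{budget}, $\|\chi_yw\|_2$ varies by at most $V^C\delta^{3/2}\le\delta/2$ over a time $\delta^3$.

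\emph{Step 2: a superquadratic bound.} Suppose that
\begin{equation}\label{boot}
 \|\chi_{y'}w\|_2\le\delta\quad\text{on }[0,t],\qquad\text{for all }y'\in B(y,10r).
\end{equation}
Then $\|w\|_{L^2(B(y,10r))}\lesssim\delta$, and $|Jw|\le C\nu^{3/2}\delta\le\eta$ on $B(y,9r)$. So $\cD=\mu J^2w$ on $B(y,8r)$.

Let $\zeta=\chi((\cdot-y)/2r)w$. By \eqref{Fdiff}, it solves $i\partial_t\zeta+\Delta\zeta=|w|^2\zeta+g$ with
\[
 \|g\|_2\lesssim\mu\delta+V\|\zeta w\|_2+r^{-1}\|w\|_{H^1},\qquad\|\zeta w\|_2\le\|\zeta\|_4\|w\|_4 .
\]
Let $I=\int_0^t(t-s)^{3/4}\|\zeta(s)\|_4^4\,ds$. Lemma \ref{lem:mor}, H\"older's inequality and \eqref{budget} give
\[
 I\le V^C\big(\delta^3+\delta^2I^{1/4}+\delta^2I^{1/2}\big).
\]
Hence $I\le V^C\delta^{8/3}$. Since $(t-s)^{-3/4}$ is integrable,
\begin{equation}\label{cubic}
 \int_0^t\!\!\int_{B(y,2r)}|w|^3\le\int_0^t\|\zeta\|_2\|\zeta\|_4^2\lesssim\delta I^{1/2}\le V^C\delta^{7/3}.
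\end{equation}

\emph{Step 3: the damping improves \eqref{boot}.} The function $z=\chi_yw$ solves \eqref{lin} with $a=2|U|^2$, $b=U^2$, $\Lambda=CV^4$, and
\[
 g'=-i\mu J^2z+[\Delta,\chi_y]w+i\mu[J^2,\chi_y]w,\qquad g''=\chi_y\big(2U|w|^2+\bar Uw^2+|w|^2w\big).
\]
The two commutators have $L^2$ norm $\lesssim\mu r^{-1}\|w\|_{H^1}$. Moreover,
\[
 \Big|\Im\int g''\bar z\Big|\lesssim V\int_{B(y,2r)}|w|^3,\qquad\|g''\|_1\lesssim V\delta^2+\int_{B(y,2r)}|w|^3 .
\]
Since $\vartheta$ is even, the symbol of $1-J$ is $O(|\xi|^2/\nu^2)$. Thus $\nu\|\cR z\|_2\le\|Jz\|_2+C\nu^{-1}\|z\|_2$. As $\Lambda\mu\le\nu$, inequality \eqref{nf} becomes
\[
 \cM'\le-2\mu\|Jz\|_2^2+CV^4\|z\|_2\|Jz\|_2+C\|z\|_2^2+V^C\Big(\int_{B(y,2r)}|w|^3+\delta^3+\frac\delta r\|w\|_{H^1}\Big).
\]
Because $\mu=V^{10}$, the first three terms add up to at most $C\cM$. Gronwall's inequality and \eqref{cubic} give $\|z\|_2^2\le V^C\delta^{7/3}$. If $C_0$ is large, \eqref{boot} therefore implies $\|\chi_yw\|_2\le\delta/2$ on $[0,t]$.

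\emph{Step 4: iteration.} By Steps 1 and 3 and induction on $j$,
\[
 \|\chi_yw\|_2\le\delta\quad\text{on }[0,\min(j\delta^3,t_0)]\qquad\text{if }|y-x_0|\le D-20r(j+1).
\]
For $j=\lceil\delta^{-3}\rceil$ this still includes $y=x_0$, because $D=\delta^{-6}$. Hence $|Jw(t,x_0)|\le C\nu^{3/2}\delta\le\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Write $\omega=\omega_y$. Then $|\nabla\omega|\le\omega/\ell$, and $\omega$ varies by a bounded factor over distances $\lesssim D$.

Consider the last two terms of \eqref{P}. Move the outer $J$ in $\cD$ onto the other factor, and commute it with $\omega$ and $\omega(1+F'(U))$. The errors are at most $C\mu V^2\nu^{-1}\int\omega e\le\int\omega e$. Since $\Pi$ is monotone, $\nabla Jw\cdot\nabla\Pi(Jw)\ge0$. Since $\Pi(Jw)$ is a nonnegative multiple of $Jw$, also $F'(U)Jw\cdot\Pi(Jw)\ge0$. These two terms of \eqref{P} therefore contribute at most
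\begin{equation}\label{good}
 \int\omega e-\mu\int\omega|Jw|^2\mathbf 1_{\{|Jw|\le\eta\}}.
\end{equation}

Outside $\cH$, the first two terms of \eqref{P} are $\lesssim V_*^4(|w|^2+|w|^3)\lesssim V_*^4e$. On $\cH$ they are at most
\[
 CV^4(|w|^2+|w|^3)\le|w|^4+CV^8|w|^2.
\]
Where $|Jw|\le\eta$, we use $CV^8|w|^2\le\mu|Jw|^2+CV^8|w-Jw|^2$. The first term is cancelled by \eqref{good}, and $\int\omega|w-Jw|^2\lesssim\nu^{-2}\int\omega e$. Where $|Jw|>\eta$, we use $CV^8|w|^2\le|w|^4+CV^{16}$. Altogether,
\[
 \int_0^t\!\!\int\omega\cP\le CV_*^4\int_0^t\!\!\int\omega e+CV^{16}\int_{\mathcal T}\omega,\qquad
 \mathcal T=\Big\{x\in\cH:\sup_{s\le t}|Jw(s,x)|>\eta\Big\}.
\]
By Lemma \ref{lem:trigger}, each $x\in\mathcal T$ is either within distance $D+2$ of $\Sigma$, or satisfies $\int_0^t\int_{B(x,D)}e>V^{17}$. Fubini's theorem and $|\cH\cap B(x,D)|\le V$ give
\[
 \int_{\mathcal T}\omega\lesssim V\sum_{p\in\Sigma}\omega(p)+V^{-16}\int_0^t\!\!\int\omega e.
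\]
This proves \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $W=E^{C_1}$, $C_2=200C_1$ and $\ell=E^{C_2}=W^{200}$, where $C_1\ge3$ is to be chosen. Below, exponents $C$ do not depend on $C_1$. Suppose that $\|u\|_X\le2W$ on $[0,t_1]$. By continuity, it suffices to improve this bound to $W$. Let $U$ be the synchronized solution, and let $\cE_y=\int\omega_ye$.

\emph{Step 1: the energy.} On each unit cube, $\|\nabla^2w\|_{L^2}\lesssim\ell\|\nabla w\|_{L^2}+\ell^{-2}\|w\|_{H^4}$. Therefore
\begin{equation}\label{H2}
 \ell^{-2}\int\omega_y|\nabla^2w|^2\lesssim\cE_y+\ell^{d-6}W^2\le\cE_y+\ell^{-2}.
\end{equation}
Since $|w^\circ|\lesssim|\Delta w|+W^2|w|$, the flux in \eqref{local} contributes at most $C(\cE_y+\ell^{-2})$ to $\cE_y'$. Also $\cE_y(0)\lesssim E^8\sum_{p\in\Sigma}\omega_y(p)$. Lemma \ref{lem:prod}, Gronwall's inequality and \eqref{scales} give
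\begin{equation}\label{En}
 \cE_y(t)\le E^C\Big(\ell^{-2}+\sum_{p\in\Sigma}\omega_y(p)\Big).
\end{equation}
The sum is $\lesssim E$, so $\cE_y\le E^C$ for all $y$.

\emph{Step 2: the Strichartz estimate.} Let $\chi_y=\chi((\cdot-y)/\ell)$. Then $z=\chi_yw$ solves
\[
 i\partial_tz+\Delta z=\big\{\chi_yF'(U)w-i\chi_y\cD+[\Delta,\chi_y]w\big\}+\chi_y\cN .
\]
By \eqref{H2} and \eqref{En}, the expression in braces is bounded by $E^C$ in $L_t^\infty H^1$. Let $q=6$ if $d=3$ and $q=4$ if $d=2$. By the H\"older and Sobolev inequalities, $\chi_y\cN$ is bounded by $E^C$ in $L^\infty_tW^{1,q'}$. The Strichartz estimates \cite{KT} for the admissible pair $(2,6)$, respectively $(4,4)$, give
\[
 \|z\|_{L^2_tC^{1/2}}\lesssim\|z\|_{L_t^2W^{1,q}}\le E^C.
\]
Thus $\int\|u\|^2_{C^{1/2}(B(y,N))}\,dt\le E^C$ for $N\le\ell$. For $N>\ell$, this integral is $\lesssim W^2\le N^{1/100}$. Lemma \ref{lem:reg} now gives $\|u\|_X\le E^C$. We take $C_1$ larger than this last exponent, which closes the bootstrap.

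\emph{Step 3: localization.} If $\operatorname{dist}(y,\Sigma)\ge\ell^2$, the sum in \eqref{En} is $\lesssim Ee^{-\ell/2}$, so $\cE_y\le\ell^{-1}$. Interpolation between $L^2$ and $C^4$ gives $\|w\|_{C^2(B(y,1))}\lesssim\ell^{-1/6}W\le1$. Hence $|u|+|\Delta u|\le CV\le V^2$ at $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:multi}]
1. We prove the statement for all $k\ge0$, with $\frac12$ replaced by $\tau_k=1-\sum_{0\le j<k}V_j^{-1}\ge\frac12$. For $k=0$ we have $\|\phi_S\|_Y\lesssim a_*\ll V_0$ and $T=V_0^{-8}$, so the local theory suffices.

Assume the statement for $k-1$, and let $S\subset\Z^d\setminus\cB_k$. By construction, $a_p\le E_k$ on $S$, and $\cB_{k-1}\setminus\cB_k$ has at most $E_k$ points in each ball of radius $E_k^{C_4}$. Apply Proposition \ref{prop:step} with
\[
 \phi'=\phi_{S\setminus\cB_{k-1}},\quad\phi''=\phi_S,\quad\Sigma=\cB_{k-1}\setminus\cB_k,\quad V=V_{k-1},\quad V_*=V_{k-2}^2,\quad E=E_k.
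\]
The first condition in \eqref{scales} holds for $k=1$ because $3\theta C_0<1$, and for $k\ge2$ because $E_*$ is large. The second holds for $k\le2$ by the choice of $T$. For $k\ge3$ it follows from $E_{k-2}^{8C_3}\le E_{k-1}^\theta=\log E_k$.

We obtain the required bounds on the solutions. Finally, since $V_k^{C_0}+E_k^{2C_2}\le E_k^{C_4}$,
\[
 |\cH_k\cap B(x,V_k^{C_0})|\le CE_k^{6C_2+1}\le V_k.
\]

2. Put $r_0=1$ and $\pi_0=e^{1-\kappa a_*}$. For $k\ge1$ put $r_k=6E_k^{C_4}$ and $\pi_k=\exp(-E_k^{1/2})$. We show by induction that
\[
 \P(\Gamma\subset\cB_k)\le\pi_k^{|\Gamma|}\qquad\text{for every finite $r_k$-separated }\Gamma\subset\Z^d.
\]
For $k=0$ this follows from \eqref{A1} and Markov's inequality.

Let $k\ge1$, $\Gamma\subset\cB_k$ and $m=\lceil E_k^{2/3}\rceil$. Any set of more than $E_k$ lattice points contains $m$ points that are $r_{k-1}$-separated. So one of the following alternatives holds for at least half of the points $p\in\Gamma$:
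\begin{itemize}
\item $a_p>E_k$;
\item $\cB_{k-1}\cap B(p,2E_k^{C_4})$ contains $m$ points that are $r_{k-1}$-separated.
\end{itemize}
Points chosen in different balls are also $r_{k-1}$-separated. By \eqref{A1}, the induction hypothesis and a union bound,
\[
 \P(\Gamma\subset\cB_k)\le2^{|\Gamma|}\Big(e^{(1-\kappa E_k)|\Gamma|/2}+\big(CE_k^{3C_4}\pi_{k-1}\big)^{m|\Gamma|/2}\Big),
\]
provided that $CE_k^{3C_4}\pi_{k-1}\le e^{-1}$. For $k=1$ this proviso holds because $\log E_1\le E_*^\theta\ll\kappa a_*$. For $k\ge2$ it holds because $\log E_k=E_{k-1}^\theta\ll E_{k-1}^{1/2}$. The right-hand side is then at most $\pi_k^{|\Gamma|}$.

When $\Gamma=\{p\}$, all sets that occur in this recursion lie in $B(p,3E_k^{C_4})$.
\end{proof}

\appendix

\section{A localized interaction Morawetz inequality}\label{app:mor}

The following is a version of the inequality of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. The weight in time removes the need for a pointwise bound on the energy.

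\begin{lemma}\label{lem:mor}
Let $d\in\{2,3\}$, $t\le1$, $w\in L^\infty([0,t];H^1_{\rm loc})$ and $\varphi\in C_c^\infty(\R^d;[0,1])$. Suppose that $\zeta=\varphi w$ satisfies
\[
 i\partial_t\zeta+\Delta\zeta=|w|^2\zeta+g,\qquad g\in L_t^\infty L^2,\qquad\zeta(0)=0,\qquad\|\zeta\|_2\le\delta .
\]
With $\sigma(s)=(t-s)^{3/4}$,
\[
 \int_0^t\sigma\|\zeta\|_4^4\lesssim\delta^3\|\zeta\|_{L^2_tH^1}+\delta^2\int_0^t\sigma\Big(\|g\|_2\|\zeta\|_{H^1}+\|\zeta w\|_2^2+\int|\nabla\varphi||w|^4\Big).
\]
\end{lemma}

\begin{proof}
Let first $d=3$. Put $\rho=|\zeta|^2$, $j=\Im(\bar\zeta\nabla\zeta)$, $k=|w|^2\zeta+g$ and $\mathbf n=(x-y)/|x-y|$. For smooth functions,
\begin{align*}
 \partial_t\rho&=-2\operatorname{div}j+2\Im(\bar\zeta k),\\
 \partial_tj&=\tfrac12\nabla\Delta\rho-2\operatorname{div}\Re(\nabla\bar\zeta\otimes\nabla\zeta)+2\Re(\bar k\nabla\zeta)-\nabla\Re(\bar\zeta k).
\end{align*}
Differentiate $\mathcal I=\iint\rho(y)\,j(x)\cdot\mathbf n\,dx\,dy$. The terms containing the Hessian of $|x-y|$ have a nonnegative sum, by symmetrization in $x,y$ and the Cauchy--Schwarz inequality. Since $\Delta^2|x|=-8\pi\delta_0$,
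\[
 \mathcal I'\ge4\pi\|\zeta\|_4^4+2\iint\Im(\bar\zeta k)(y)\,j(x)\cdot\mathbf n+2\iint\rho(y)\Big(\Re(\bar k\nabla\zeta)(x)\cdot\mathbf n+\frac{\Re(\bar\zeta k)(x)}{|x-y|}\Big).
\]
By the Sobolev and Hardy inequalities, the right-hand side is continuous in $(\zeta,k)\in H^1\times L^2$. Mollifying in $x$, we see that the inequality holds under our hypotheses.

The terms containing $g$ are $O(\delta^2\|g\|_2\|\nabla\zeta\|_2)$. The part $|w|^2\zeta$ of $k$ does not contribute to $\Im(\bar\zeta k)$, and
\[
 2\Re(|w|^2\bar\zeta\nabla\zeta)=\tfrac12\nabla(\varphi^2|w|^4)+\tfrac12|w|^4\nabla\varphi^2 .
\]
After an integration by parts, its contribution is
\[
 \iint\rho(y)\Big(\frac{\varphi^2|w|^4(x)}{|x-y|}+\tfrac12|w|^4\nabla\varphi^2(x)\cdot\mathbf n\Big)\ge-\delta^2\int|\nabla\varphi||w|^4 .
\]
Multiply by $\sigma$ and integrate in time. We have $\mathcal I(0)=0$, $\sigma(t)=0$, $|\mathcal I|\le\delta^3\|\nabla\zeta\|_2$ and $\sigma'\in L^2$. Hence $\int\sigma\mathcal I'\lesssim\delta^3\|\zeta\|_{L_t^2H^1}$, which proves the claim.

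If $d=2$, regard $w$ as a function on $\R^3$ and use the cutoff $\varphi(x)\varrho(x_3)$, where $\varrho$ is a fixed bump function. The source acquires the term $\zeta\varrho''$, of $L^2$ norm $O(\delta)$. The $x_3$ derivative of the squared cutoff contributes $O(\int\varphi^2|w|^4)=O(\|\zeta w\|_2^2)$ to the last integral. Both errors are of the stated form.
\end{proof}

\section{Gaussian fields}\label{app:gauss}

\begin{lemma}\label{lem:gauss}
A field $\phi$ as in \eqref{gauss} satisfies Assumption \ref{ass}. If $n$ is continuous, the constants can be chosen so that all the fields $\phi_L$ in \eqref{per} satisfy \eqref{A2}, and satisfy \eqref{A1} for sets of diameter at most $L/2$.
\end{lemma}

\begin{proof}
Let $O=\bigcup_{p\in S}B(p,2)$. By the Sobolev embedding, $\sum_{p\in S}a_p^2\lesssim\|\phi\|_{H^{10}(O)}^2$. Consider $(\partial^\beta\phi)_{|\beta|\le10}$ as a Gaussian vector in $L^2(O)$. Its covariance has trace $\lesssim|S|$. By Plancherel's theorem, its operator norm is $\lesssim\sup_\xi\la\xi\ra^{20}n(\xi)$. Diagonalizing the covariance gives
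\[
 \E\exp\Big(c\sum_{p\in S}a_p^2\Big)\le e^{C|S|}.
\]
Now \eqref{A1} follows, for small $\kappa$, from $a_p\le1+a_p^2$ and Jensen's inequality.

Next, with $\gamma=\max(2,1/\alpha)$,
\[
 \E\|\partial^\beta\phi\|_{L^\infty(B(p,2))}\lesssim\Big(\int\la\xi\ra^{2|\beta|+4}n(\xi)\,d\xi\Big)^{1/2}\le C^{1+|\beta|}|\beta|!^\gamma .
\]
Summing over $\beta$ gives $\E G_p\le C$ for large $M$. Since $G_p$ is a seminorm of a Gaussian field, Fernique's theorem gives \eqref{A2} after increasing $M$.

For $\phi_L$, the integrals become Riemann sums, which obey the same bounds uniformly in $L$. If $S$ has diameter at most $L/2$, then $O$ lies in one period cell, and Parseval's identity replaces Plancherel's theorem.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, Continuous data assimilation using general interpolant observables, \emph{J. Nonlinear Sci.} 24 (2014).
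\bibitem{BO} \'A. B\'enyi and K. A. Okoudjou, Local well-posedness of nonlinear dispersive equations on modulation spaces, \emph{Bull. Lond. Math. Soc.} 41 (2009).
\bibitem{B93} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I, \emph{Geom. Funct. Anal.} 3 (1993).
\bibitem{B00} J. Bourgain, Invariant measures for NLS in infinite volume, \emph{Comm. Math. Phys.} 210 (2000).
\bibitem{BS} B. Bringmann and G. Staffilani, Invariant Gibbs measures for the one-dimensional quintic nonlinear Schr\"odinger equation in infinite volume, arXiv:2505.22478.
\bibitem{BFZ} Z. Brze\'zniak, B. Ferrario and M. Zanella, Ergodic results for the stochastic nonlinear Schr\"odinger equation with large damping, \emph{J. Evol. Equ.} 23 (2023).
\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, 2003.
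\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{DH} Y. Deng and Z. Hani, Full derivation of the wave kinetic equation, \emph{Invent. Math.} 233 (2023).
\bibitem{DSS} B. Dodson, A. Soffer and T. Spencer, The nonlinear Schr\"odinger equation on $\Z$ and $\R$ with bounded initial data: examples and conjectures, \emph{J. Stat. Phys.} 180 (2020).
\bibitem{Du} M. Duerinckx, On nonlinear Schr\"odinger equations with random initial data, \emph{Math. Eng.} 4 (2022).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983).
\bibitem{Ga} C. Gallo, The Cauchy problem for defocusing nonlinear Schr\"odinger equations with non-vanishing initial data at infinity, \emph{Comm. Partial Differential Equations} 33 (2008).
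\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).
\bibitem{Kl} F. Klaus, Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$, arXiv:2609.29147.
\bibitem{KK} F. Klaus and P. Kunstmann, Global wellposedness of NLS in $H^1(\R)+H^s(\mathbb T)$, \emph{J. Math. Anal. Appl.} 514 (2022).
\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu and S. Zhang, Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions, arXiv:2609.23324.
\bibitem{LS} J. Lukkarinen and H. Spohn, Weakly nonlinear Schr\"odinger equation with random initial data, \emph{Invent. Math.} 183 (2011).
\bibitem{NS} H. D. Nguyen and K. Seong, Polynomial mixing for the stochastic Schr\"odinger equation with large damping in the whole space, arXiv:2512.24599.
\bibitem{PTV} F. Planchon, N. Tzvetkov and N. Visciglia, On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds, \emph{Anal. PDE} 10 (2017).
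\bibitem{Sp} T. Spencer, Dynamics of NLS in the infinite volume limit, lecture at \emph{Path Integrals and Friends}, Helsinki, 2024.
\bibitem{Zh} J. Zhao, Local well-posedness for dispersive equations with bounded data, arXiv:2409.04706.
\end{thebibliography}

\end{document}
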